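# A short proof of Cohn's 2-adic theorem on domino tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $2n\times 2n$ square has $2^nf(n)^2$ domino tilings. Cohn proved that $f$ is $2$-adically uniformly continuous and that its extension satisfies $f(-1-n)=\pm f(n)$. We give a short elementary proof. Up to an explicit sign, $f(n)$ is an integer polynomial in the coefficients of a Chebyshev polynomial, and both assertions then follow from the Chebyshev recurrence. The proof also gives a stronger, optimal result: $m\equiv n \pmod{2^k}$ implies $f(m)\equiv f(n)\pmod{2^k}$.

## 1. Known results and what is new

Kasteleyn [6] and Temperley and Fisher [11] proved that the number of domino tilings of the $2n\times 2n$ square is

$$
M_n=\prod_{i=1}^n\prod_{j=1}^n\left(4\cos^2\frac{\pi i}{2n+1}+4\cos^2\frac{\pi j}{2n+1}\right). \tag{1}
$$

For $n\ge 0$, define $f(n)>0$ by $M_n=2^nf(n)^2$. The first values are $1,1,3,29,901,89893$. It is known that $f(n)$ is an odd integer; see John, Sachs and Zernitz [5], and Pachter [7] for a combinatorial proof. John and Sachs [4] determined $f$ modulo $2^6$.

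For $n$ in $\mathbb Z$ or $\mathbb Z_2$, put

$$
\varepsilon_n=\begin{cases}+1& \text{if } n\equiv 0,3\pmod 4,\\ -1&\text{if } n\equiv 1,2\pmod 4.\end{cases}
$$

The following theorem was conjectured by Propp and proved by Cohn [3].

**Theorem 1 (Cohn).** *The function $f$ is uniformly continuous in the $2$-adic metric. Its unique continuous extension $f:\mathbb Z_2\to\mathbb Z_2$ satisfies $f(-1-n)=\varepsilon_nf(n)$ for all $n\in\mathbb Z_2$.*

Cheng and Guo [2] proved an analogue for the torus. For the square, Cohn's is the only proof I know of, and it is the one cited in the recent papers [1, 9]. It does not state a general modulus of continuity.

This note gives a simpler proof of Theorem 1, through the following stronger statement. To my knowledge, its congruences are new for general $k$.

**Theorem 2.** *Every $f(n)$ is an odd integer. For all integers $m,n\ge0$ and $k\ge1$:*

- *(a) if $m\equiv n\pmod{2^k}$, then $f(m)\equiv f(n)\pmod{2^k}$;*
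- *(b) if $m\equiv -1-n\pmod{2^k}$, then $f(m)\equiv \varepsilon_nf(n)\pmod{2^k}$.*

Section 2 contains the whole proof of both theorems. It quotes only two results:

- formula (1), which is also Cohn's starting point;
- the fundamental theorem of symmetric polynomials: a symmetric polynomial with integer coefficients is a polynomial, with integer coefficients, in the elementary symmetric polynomials.

Section 3 compares the proof with Cohn's. Section 4, which is not needed for either theorem, shows that (a) is optimal. Congruences between polynomials or matrices are coefficientwise.

## 2. The proof

### Step 1. A recurrence

Define $V_n\in\mathbb Z[x]$ for all $n\in\mathbb Z$ by

$$
V_{-1}=V_0=1,\qquad V_{n+1}+V_{n-1}=2xV_n .
$$

These are the Chebyshev polynomials of the third kind. Induction in both directions gives

$$
V_{-1-n}=V_n,\qquad V_n(1)=1,\qquad V_n(0)=\varepsilon_n. \tag{2}
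$$

The matrix $A=\begin{pmatrix}2x&-1\\1&0\end{pmatrix}$ sends $(V_n,V_{n-1})^{T}$ to $(V_{n+1},V_n)^{T}$, and $A^2\equiv I\pmod 2$. Since $(I+2^kB)^2\equiv I\pmod{2^{k+1}}$ for $k\ge1$, repeated squaring gives $A^{2^k}\equiv I\pmod{2^k}$. Hence

$$
V_{n+2^k}\equiv V_n\pmod{2^k}\qquad(n\in\mathbb Z,\ k\ge1). \tag{3}
$$

### Step 2. Rewriting the product

Fix $n\ge0$, and put $N=2n+1$ and $c_a=2\cos(2\pi a/N)$. By the recurrence, $V_n$ has leading term $2^nx^n$ and satisfies

$$
V_n(-\cos\theta)\,\sin(\theta/2)=(-1)^n\sin\big((2n+1)\theta/2\big).
$$

Taking $\theta=2\pi a/N$ for $1\le a\le n$ gives $n$ distinct roots $-c_a/2$. So

$$
V_n(x)=\prod_{a=1}^n(2x+c_a). \tag{4}
$$

The $(i,j)$ factor of (1) is the positive number $4+c_i+c_j$. The factors with $i=j$ have product $2^nV_n(1)=2^n$, and the others come in equal pairs. Therefore

$$
f(n)=\prod_{1\le i<j\le n}(4+c_i+c_j). \tag{5}
$$

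For $1\le a<b\le n$, set

$$
i=b-a,\qquad j=\min(a+b,\ N-a-b).
$$

Then $1\le i<j\le n$, because $a>0$ and $2b<N$. We can recover $(a,b)$ from $(i,j)$: as $N$ is odd, $a+b$ is the unique one of $j$ and $N-j$ with the same parity as $i$. So $(a,b)\mapsto(i,j)$ permutes the index set of (5). Moreover $c_i+c_j=c_{b-a}+c_{b+a}=c_ac_b$. Thus

$$
f(n)=\prod_{1\le a<b\le n}(4+c_ac_b). \tag{6}
$$

By (4) and (2), $\prod_{a=1}^n c_a=V_n(0)=\varepsilon_n$. In particular no $c_a$ vanishes, and $\prod_{a<b}c_ac_b=\varepsilon_n^{n-1}=\varepsilon_n^{n+1}$. With $z_a=2/c_a$, equations (4) and (6) become

$$
\varepsilon_nV_n(x)=\prod_{a=1}^n(1+z_ax),\qquad
f(n)=\varepsilon_n^{\,n+1}\prod_{1\le a<b\le n}(1+z_az_b). \tag{7}
$$

### Step 3. Comparing two squares

The point of (7) is that neither product changes when zeros are appended to the list $z_1,\dots,z_n$. This lets us treat squares of different sizes with a single polynomial.

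**Proof of Theorem 2.** Fix $d\ge\max(m,n)$. By the fundamental theorem of symmetric polynomials, there is a polynomial $\Phi$ with integer coefficients, depending only on $d$, such that

$$
\prod_{1\le a<b\le d}(1+t_at_b)=\Phi(e_1,\dots,e_d),
\quad\text{where}\quad
\prod_{a=1}^d(1+t_ax)=1+e_1x+\dots+e_dx^d .
$$

For $P=1+p_1x+\dots+p_dx^d$, write $\Phi[P]=\Phi(p_1,\dots,p_d)$. Substituting $(t_1,\dots,t_d)=(z_1,\dots,z_n,0,\dots,0)$ and using (7), we get

$$
\boxed{\,f(n)=\varepsilon_n^{\,n+1}\,\Phi[\varepsilon_nV_n].\,} \tag{8}
$$

In particular $f(n)$ is an integer. The same formula, with the same $\Phi$, holds for $m$.

Suppose that $m\equiv n$ or $m\equiv-1-n\pmod{2^k}$. In either case (2) and (3) give $V_m\equiv V_n\pmod{2^k}$. Taking constant terms gives $\varepsilon_m\equiv\varepsilon_n\pmod{2^k}$. Since $\Phi$ has integer coefficients, (8) yields

$$
f(m)\equiv\varepsilon_n^{\,m+1}\,\Phi[\varepsilon_nV_n]=\varepsilon_n^{\,m+n}f(n)\pmod{2^k}.
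$$

The exponent $m+n$ is even in the first case and odd in the second. This proves (a) and (b).

Finally, every $m$ is congruent to $0$ or $-1$ modulo $2$. So (a) and (b), with $n=0$ and $k=1$, give $f(m)\equiv f(0)=1\pmod 2$. ∎

**Proof of Theorem 1.** By (a), $|f(m)-f(n)|_2\le|m-n|_2$ for nonnegative integers $m,n$. So $f$ is uniformly continuous. The nonnegative integers are dense in $\mathbb Z_2$, so $f$ extends uniquely to a continuous map $\mathbb Z_2\to\mathbb Z_2$.

Given $n\in\mathbb Z_2$ and $k\ge2$, choose nonnegative integers $n_k\equiv n$ and $m_k\equiv-1-n\pmod{2^k}$. Then $\varepsilon_{n_k}=\varepsilon_n$, and (b) gives $f(m_k)\equiv\varepsilon_nf(n_k)\pmod{2^k}$. Letting $k\to\infty$ gives $f(-1-n)=\varepsilon_nf(n)$. ∎

**Example.** For $d=3$ we have $\Phi=1+e_2+e_1e_3+e_3^2$. Also

$$
\varepsilon_2V_2=1+2x-4x^2,\qquad \varepsilon_3V_3=1-4x-4x^2+8x^3 .
$$

Formula (8) gives $f(2)=-(1-4)=3$ and $f(3)=1-4-32+64=29$.

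## 3. Comparison with Cohn's proof

Starting from (1), the proof in [3] has five stages.

1. It extends the $2$-adic absolute value to cyclotomic fields and finds the valuation of each factor of (1).
2. It evaluates $\prod_{i<j}(c_i+c_j)$ by a case analysis. This gives $f$ modulo $4$, which is needed to pass from $f^2$ back to $f$.
3. It expands $f^2$ as a series in the elementary symmetric functions of the $n^2$ numbers $1/(c_i+c_j)$, and bounds the tail $2$-adically.
4. It passes to power sums by Newton's identities, and reduces these double sums to single sums.
5. It shows that the single sums are polynomials in $n$ and $(-1)^n$, invariant under $n\mapsto-1-n$, by expanding a logarithmic derivative.

The proof in Section 2 needs no valuations on number fields, no separate analysis modulo $4$, no descent from $f^2$, no series and no power sums. The saving comes from changing variables in the product itself, as in (6). This makes $f(n)$, up to sign, a symmetric polynomial in just $n$ numbers $z_a$. Their elementary symmetric functions are integers governed by a linear recurrence. Periodicity of the recurrence gives continuity, and its reversibility gives the functional equation. The sign in that equation is the constant term $V_n(0)$.

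Several ingredients have precedents. Formula (5) is in [3]. Cohn also uses symmetric functions of reciprocals, a sum-and-difference substitution (in stage 4), and the symmetry $N\mapsto-N$ of a Chebyshev polynomial (in stage 5). The facts used about $V_n$ are standard, and Chebyshev polynomials are a familiar tool for products such as (1); see Strehl [10]. Running a recurrence backwards is the theme of Propp's reciprocity theorem [8] for rectangles of fixed width.

## 4. The modulus of continuity is optimal

**Proposition 3.** *For $n\ge0$ and $k\ge2$,*

$$
f(n+2^k)\equiv f(n)+2^k\pmod{2^{k+1}}.
$$

*Consequently, for every $k\ge2$, the least period of $f$ modulo $2^k$ is exactly $2^k$.*

**Proof.** From $A^2=2xA-I$ we get

$$
A^4=I-4xA+4x^2A^2\equiv I+4(xA+x^2I)\pmod 8 .
$$

Repeated squaring gives $A^{2^k}\equiv I+2^k(xA+x^2I)\pmod{2^{k+1}}$ for $k\ge2$. The recurrence shows that $V_j\equiv1\pmod2$ for all $j$. Hence

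$$
V_{n+2^k}\equiv V_n+2^k(x+x^2)\pmod{2^{k+1}}. \tag{9}
$$

Use (8) with $d\ge n+2^k$. The product $\prod_{a<b}(1+t_at_b)$ equals $1+e_2$ plus terms of degree at least $4$ in the $t_a$. So $\Phi-1-e_2$ is an integer combination of single variables $e_r$ with $r\ge4$ and of products of two or more of the $e_r$, with repetition allowed.

Now let $e_r$ be the coefficient of $x^r$ in $\varepsilon_nV_n$, and replace $n$ by $n+2^k$. The signs in (8) do not change. By (9), modulo $2^{k+1}$, the coefficient $e_2$ changes by $2^k$ and the $e_r$ with $r\ge4$ do not change. Every $e_r$ with $r\ge1$ is even and changes by a multiple of $2^k$, so products of two or more of them do not change modulo $2^{k+1}$. This proves the congruence.

By Theorem 2(a), the least period of $f$ modulo $2^k$ divides $2^k$. For $k\ge3$, the congruence just proved shows that $2^{k-1}$ is not a period. For $k=2$, the same follows from $f(0)=1$ and $f(2)=3$. ∎
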